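\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lem}[theor]{Lemma}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{defin}[theor]{Definition}
\newtheorem{rem}[theor]{Remark}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\e}{\mathfrak{e}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\ot}{\otimes}
\newcommand{\Proof}{\noindent{\bf Proof.~}}

\begin{document}

\begin{center}
{\Large\bf A Short Proof of the Reciprocal Relations\\[3pt]
for Orthogonal Quantum Matrices}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
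Ogievetsky and Pyatov showed that the elementary sums and the contraction of an
$O(k)$ type quantum matrix algebra obey the reciprocal relations
$g^{k-i}\e_i=\e_k\e_{k-i}$. We give a short proof under the same hypotheses.
A product of Birman--Murakami--Wenzl generators maps the $q$-antisymmetric
tensors of degree $k-i$ onto those of degree $i$, and a comparison of dimensions
shows that this Hodge map is bijective. The two sides of the reciprocal relation
are then traces of conjugate matrices. Higher contractors, twisted Yang--Baxter
matrices and the evaluation of R-traces are not needed.
\end{abstract}

\tableofcontents

\section{Introduction}

Quantum matrix (QM-) algebras \cite{IOP1} are a common generalization of the
FRT-algebras \cite{FRT} and the reflection equation algebras \cite{KS}. Such an
algebra is generated by the entries of a matrix $M$ and is determined by two
Yang--Baxter matrices $R$ and $F$. It has a commutative \emph{characteristic
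subalgebra}, in which the \emph{elementary sums} $\e_i$ play the part of the
coefficients of the characteristic polynomial. When $R$ represents the
Birman--Murakami--Wenzl (BMW) algebra \cite{BW,Mr}, this subalgebra also contains a
quadratic element $g$, the \emph{contraction} \cite{OP-BMW}.

If an ordinary $k\times k$ matrix multiplies a nondegenerate symmetric form by
$g\ne0$, its spectrum is stable under $\nu\mapsto g/\nu$, and therefore
$g^{k-i}\e_i=\e_k\e_{k-i}$. For the standard orthogonal FRT-algebras, the relation
of this kind between the quantum determinant and the contraction is due to Hayashi
\cite{Hay}. The full set of \emph{reciprocal relations}, for all QM-algebras of
type $O(k)$, was found by Ogievetsky and Pyatov. It first appeared in the preprint
\cite{OP} and is the main theorem of \cite{OP-rec}. For the $O(3)$ type
FRT-algebra it has since been checked in components \cite{OP-ex}. We know of no
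general proof other than theirs.

The proof in \cite{OP-rec} computes one element of the characteristic subalgebra
in two ways. It relies on the higher contractors and their ranks and traces, on the
twisted matrix $F^{-1}RF$ and its R-trace, on conjugation by the half twists built
from $F$, on a second family of copies of $M$, and on the exact values of the partial
R-traces of the $q$-antisymmetrizers.

Two observations make all of this unnecessary. Let $\Lambda^m$ and $L$ be the images
of the $m$-th $q$-antisymmetrizer and of the BMW operator $K$. First, for $i+j=k$
there is a surjection
\[
\Lambda^j\ot\Lambda^k\longrightarrow\Lambda^i\ot L^{\ot j}
\]
which is a product of operators $K_a$. Since $\Lambda^k$ and $L$ are lines and $i$,
$j$ can be interchanged, it is bijective. No normalization has to be computed.
Second, on both sides the lines are the \emph{last} tensor factors, and such
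factors split off from a trace immediately, whatever $F$ is.

\smallskip
Hodge maps for the standard quantum orthogonal groups were constructed from the
$q$-epsilon tensor by Fiore and Majid, see \cite{Fi,Maj}. The idea of contracting
$k-i$ legs of the top $q$-antisymmetrizer, and the use of rank-one projectors, are
already present in \cite{OP-rec}. Our contribution is the argument which replaces the
trace computation there. Apart from definitions, we quote four published facts,
labelled (A)--(D) below. They hold for every BMW type, orthogonal or not, and the
proof in \cite{OP-rec} uses them too.

\medskip
Section \ref{sec2} fixes the notation for BMW type Yang--Baxter matrices. In section
\ref{sec3} we construct the Hodge map; only $R$ is involved there. The QM-algebra enters
in section \ref{sec4}, where the reciprocal relations are proved (theorem \ref{main})
and resolved (corollary \ref{resol}).

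\smallskip
Remarks, and proofs of lemmas nested in another proof, are closed by
$\blacktriangleright$; all other proofs are closed by $\blacksquare$.

\section{Preliminaries}\label{sec2}

Our conventions agree with those of \cite{OP-rec}. Let $V$ be a finite dimensional
complex vector space. For $X\in{\rm End}(V^{\ot r})$ we denote by $X^{\uparrow s}$ the
operator acting as $X$ in the factors $s+1,\dots,s+r$ of a tensor power of $V$, and
as the identity $I$ in the others. We abbreviate $X^{\uparrow(a-1)}$ to $X_a$. An empty
product of operators equals $I$.

\subsection{Yang--Baxter matrices of BMW type}

Fix an integer $k\ge2$ and complex numbers $q\neq0$ and $\mu\notin\{0,q\}$ with
\begin{equation}\label{restr}
q^{2m}\ne1,\qquad \mu\ne-q^{1-2m}\qquad \forall\; m=1,\dots,k .
\end{equation}
Put $\lambda:=q-q^{-1}$, $m_q:=(q^m-q^{-m})/\lambda$ and
$\eta:=(q-\mu)(q^{-1}+\mu)/(\lambda\mu)\neq0$.

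A \emph{Yang--Baxter matrix} is an operator $R\in{\rm Aut}(V^{\ot2})$ with
$R_1R_2R_1=R_2R_1R_2$. It is of \emph{BMW type} if $R$ and
$K:=(qI-R)(q^{-1}I+R)/(\lambda\mu)$ satisfy, for $|a-b|=1$ and $\epsilon=\pm1$,
\begin{gather}
RK=KR=\mu K,\qquad K^2=\eta K,\qquad K_aK_bK_a=K_a,\label{bmw1}\\
K_aR_b^{\epsilon}=K_aK_bR_a^{-\epsilon},\qquad
R_a^{\epsilon}R_b^{\epsilon}K_a=K_bK_a .\label{bmw2}
\end{gather}
The first relation in (\ref{bmw2}) gives $K_1R_2K_1=\mu^{-1}K_1$. It also gives
\begin{equation}\label{slide}
K_aK_{a+2}K_{a+1}\,R_a=K_aK_{a+2}K_{a+1}\,R_{a+2},
\end{equation}
because both sides are equal to $K_aK_{a+2}R_{a+1}^{-1}$.

Let $\cA_n\subset{\rm End}(V^{\ot n})$ be the unital algebra generated by
$R_1,\dots,R_{n-1}$. The \emph{$q$-antisymmetrizers} $A^{(m)}\in\cA_m$, $0\le m\le k$,
are defined by $A^{(0)}:=1$, $A^{(1)}:=I$ and
\begin{equation}\label{anti}
A^{(m)}:=\frac{q^{m-1}}{m_q}\,A^{(m-1)\uparrow1}R^-_1(q^{2-2m})\,A^{(m-1)\uparrow1},
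\qquad
R^-(x):=I+\frac{x-1}{\lambda}\,R+\frac{\mu(x-1)}{\mu+qx}\,K .
\end{equation}
The substitution $R\mapsto-q^{-1}$ sends $K$ to $0$ and $R^-(q^{2-2m})$ to
$q^{1-m}m_q$. Hence $A^{(m)}$ is a polynomial in $R_1,\dots,R_{m-1}$ whose value at
$R_1=\dots=R_{m-1}=-q^{-1}$ is $1$.
\begin{itemize}
\item[(A)] \emph{$A^{(m)}$ is an idempotent, and $R_aA^{(m)}=-q^{-1}A^{(m)}$ for
$1\le a<m$} (\cite{OP-BMW}, proposition 2.2).
\end{itemize}
We write
\[
\Lambda^m:=\im A^{(m)}\subset V^{\ot m},\qquad L:=\im K\subset V^{\ot2}.
\]

\subsection{Skew invertibility and compatible pairs}

A Yang--Baxter matrix $R$ is \emph{skew invertible} if
$\Tr_{(2)}R_1\Psi_2=\Tr_{(2)}\Psi_1R_2=P$ for some $\Psi\in{\rm End}(V^{\ot2})$. Here
$\Tr_{(2)}$ is the trace in the second factor and $P$ is the flip of the remaining two.
It is \emph{strict} skew invertible if $R^{-1}$ is skew invertible as well. The operator
$D:=\Tr_{(2)}\Psi\in{\rm End}(V)$ defines the \emph{R-trace} $X\mapsto\Tr(DX)$. For a
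skew invertible $R$ of BMW type:
\begin{itemize}
\item[(B)] \emph{$\rk K=1$} (\cite{IOP3});
\item[(C)] \emph{$R$ commutes with $D\ot D$} (\cite{OP-BMW}, section 3.2).
\end{itemize}
Two Yang--Baxter matrices form a \emph{compatible pair} $\{R,F\}$ if
\begin{equation}\label{twist}
R_1F_2F_1=F_2F_1R_2,\qquad R_2F_1F_2=F_1F_2R_1 .
\end{equation}

\section{Orthogonal Yang--Baxter matrices}\label{sec3}

\subsection{Orthogonal case}

\begin{defin}[\cite{OP-rec}]\label{Ok}
A skew invertible Yang--Baxter matrix of BMW type, with parameters subject to
(\ref{restr}), has type $O(k)$ if
\[
\mu=q^{1-k},\qquad \rk A^{(k)}=1,\qquad
A^{(k)\uparrow1}R_1^-(q^{-2k})A^{(k)\uparrow1}=0 .
\]
\end{defin}

From now on $R$ has type $O(k)$. The last of the three conditions will not be used.

\subsection{Hodge map}

We begin by contracting one vector with a $q$-antisymmetric tensor.

\begin{lem}\label{step}
For $1\le m\le k$ the operator $K_m\cdots K_2K_1$ maps $V\ot\Lambda^m$ onto
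$\Lambda^{m-1}\ot L$.
\end{lem}

\Proof The case $m=1$ is the definition of $L$. Let $m\ge2$ and $x:=q^{2-2m}$. The
operator $K_1$ commutes with $A^{(m-1)\uparrow2}$, so (\ref{anti}) gives
\[
K_1A^{(m)\uparrow1}K_1=\frac{q^{m-1}}{m_q}\,c\;K_1A^{(m-1)\uparrow2},\qquad
c=\eta+\frac{x-1}{\lambda\mu}+\frac{\mu(x-1)}{\mu+qx}
=\frac{(\mu+q^{-1}x)(q^2x-\mu^2)}{\lambda\mu(\mu+qx)} .
\]
Here the three summands of $c$ come from $K_1^2$, $K_1R_2K_1$ and $K_1K_2K_1$. The factors
$\mu+q^{1-2m}$ and $q^2x-\mu^2=\mu^2(q^{2(k-m+1)}-1)$ are nonzero by (\ref{restr}). Thus
$K_1(V\ot\Lambda^m)$ contains $L\ot\Lambda^{m-1}$. The two spaces are equal, since
$\Lambda^m\subset V\ot\Lambda^{m-1}$.

It remains to move $L$ to the right. The braid
$B:=(R_{m-1}R_m)\cdots(R_2R_3)(R_1R_2)$ carries the first two strands past the other
$m-1$. That is, $BR_1B^{-1}=R_m$ and $BR_{a+2}B^{-1}=R_a$ for $1\le a\le m-2$. Hence
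$B(L\ot\Lambda^{m-1})=\Lambda^{m-1}\ot L$. Finally, $BK_1=K_m\cdots K_2K_1$ by repeated
use of $R_aR_{a+1}K_a=K_{a+1}K_a$. \hfill$\blacksquare$

\begin{prop}\label{hodge}
Let $i,j\ge0$ and $i+j=k$. The operator
\[
H:=S_1S_2\cdots S_j\in\cA_{k+j},\qquad S_a:=K_{i+2a-1}\cdots K_{a+1}K_a,
\]
maps $\Lambda^j\ot\Lambda^k$ bijectively onto $\Lambda^i\ot L^{\ot j}$.
\end{prop}

\Proof Consider the subspaces
\[
U_a:=V^{\ot a}\ot\Lambda^{i+a}\ot L^{\ot(j-a)}\subset V^{\ot(k+j)},\qquad 0\le a\le j .
\]
Lemma \ref{step} with $m=i+a$ says that $S_aU_a=U_{a-1}$. So $H$ maps
$U_j=V^{\ot j}\ot\Lambda^k$ onto $U_0=\Lambda^i\ot L^{\ot j}$.

Next we check that $H$ is $q$-antisymmetric in the first $j$ factors. Take $w\in U_j$
and $1\le a<j$, and put $w':=S_{a+2}\cdots S_jw\in U_{a+1}$. Then
\[
HR_aw=S_1\cdots S_{a+1}R_aw'=S_1\cdots S_{a+1}R_{a+2}w'=-q^{-1}Hw .
\]
Here the first equality holds because $R_a$ commutes with $S_{a+2},\dots,S_j$. The second
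is (\ref{slide}): after $K_a$ is moved past $K_{i+2a+1},\dots,K_{a+3}$, the product
$S_aS_{a+1}$ ends in $K_aK_{a+2}K_{a+1}$. The third is (A), since on $U_{a+1}$ the
operator $R_{a+2}$ acts inside the factor $\Lambda^{i+a+1}$.

The operators $R_1,\dots,R_{j-1}$ preserve $U_j$, and $A^{(j)}$ is a polynomial in them
with value $1$ at $-q^{-1}$. Therefore $HA^{(j)}w=Hw$ for all $w\in U_j$, and
\[
H(\Lambda^j\ot\Lambda^k)=HA^{(j)}U_j=HU_j=\Lambda^i\ot L^{\ot j}.
\]
As $\Lambda^k$ and $L$ are one-dimensional, we get $\dim\Lambda^j\ge\dim\Lambda^i$. The
same holds with $i$ and $j$ interchanged. So the dimensions agree, and the surjection is
a bijection. \hfill$\blacksquare$

\section{Quantum matrix algebra in the orthogonal case}\label{sec4}

\subsection{Orthogonal quantum matrix algebra}

\begin{defin}
Let $\{R,F\}$ be a compatible pair of strict skew invertible Yang--Baxter matrices, with
$R$ of type $O(k)$. The $O(k)$ type QM-algebra $\cM(R,F)$ is the unital associative algebra
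generated by the entries of a $\dim V\times\dim V$ matrix $M$, with the relations
\begin{equation}\label{qma}
R_1M_{\overline1}M_{\overline2}=M_{\overline1}M_{\overline2}R_1,\qquad\mbox{where}\quad
M_{\overline1}:=M_1,\quad M_{\overline{a+1}}:=F_aM_{\overline a}F_a^{-1}.
\end{equation}
\end{defin}

Put $\bM_n:=M_{\overline1}M_{\overline2}\cdots M_{\overline n}$. The next lemma is
standard (cf.\ \cite{IOP1}); we include the proof.

\begin{lem}\label{shift}
{\rm(a)} An identity among the matrices $M_{\overline a}$, $R_a$ and scalars from
$\cM(R,F)$ remains true when all the indices $a$ are raised by one.

{\rm(b)} $\bM_n$ commutes with $\cA_n$.
\end{lem}

\Proof (a) Work in $V^{\ot N}$ with $N$ large, and conjugate by $F_1F_2\cdots F_{N-1}$.
By the braid relation and (\ref{twist}), this sends $F_a$ to $F_{a+1}$ and $R_a$ to
$R_{a+1}$ for $a\le N-2$. It sends $M_{\overline1}$ to $M_{\overline2}$ and so, by
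induction, $M_{\overline a}$ to $M_{\overline{a+1}}$ for $a\le N-1$.

(b) By (\ref{twist}), $R_1$ commutes with $M_{\overline3}=(F_2F_1)M_1(F_2F_1)^{-1}$, and
hence with every $M_{\overline b}$, $b\ge3$. By (\ref{qma}) and (a), $R_a$ then commutes
with $M_{\overline a}M_{\overline{a+1}}$ and with $M_{\overline b}$ for $b>a+1$. For $b<a$
the operators $R_a$ and $M_{\overline b}$ act in different factors. \hfill$\blacksquare$

\subsection{Characteristic subalgebra}

The characteristic subalgebra of $\cM(R,F)$ is the span of the elements
\[
\ch(X):=\Tr\bigl(D^{\ot n}\,\bM_n\,X\bigr),\qquad X\in\cA_n,\quad n\ge0,
\]
where $\Tr$ is the usual trace over $V^{\ot n}$.
\begin{itemize}
\item[(D)] \emph{The elements $\ch(X)$ commute with one another}
(\cite{OP-BMW}, definition-proposition 4.4; the result goes back to \cite{IOP1}).
\end{itemize}
The elementary sums and the contraction are
\[
\e_m:=\ch(A^{(m)}),\quad 0\le m\le k,\qquad\qquad g:=\ch(\eta^{-1}K).
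\]
In particular, $\e_0=1$.

\subsection{Reciprocal relations}

\begin{theor}[Ogievetsky--Pyatov]\label{main}
In every QM-algebra $\cM(R,F)$ of type $O(k)$,
\begin{equation}\label{recip}
g^{k-i}\,\e_i=\e_k\,\e_{k-i}\qquad\forall\; i=0,1,\dots,k .
\end{equation}
\end{theor}

\Proof We need two properties of the map $\ch$.

\begin{lem}\label{conj}
Let $p,p'\in\cA_n$ be idempotents. If an element of $\cA_n$ maps $\im p$ bijectively onto
$\im p'$, then $\ch(p)=\ch(p')$.
\end{lem}

\Proof Write $D^{\ot n}\bM_n=\sum_\alpha X_\alpha m_\alpha$ with numerical matrices
$X_\alpha$ and linearly independent $m_\alpha\in\cM(R,F)$. By (C) and lemma
\ref{shift}(b), each $X_\alpha$ commutes with $\cA_n$. So $X_\alpha$ preserves $\im p$ and
$\im p'$, and the given bijection intertwines the two restrictions. Their traces, which
are $\Tr(X_\alpha p)$ and $\Tr(X_\alpha p')$, therefore coincide.
\hfill$\blacktriangleright$

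\begin{lem}\label{split}
If $X\in\cA_n$ and $\pi\in\cA_r$ is an idempotent of rank one, then
$\ch(X\ot\pi)=\ch(X)\ch(\pi)$.
\end{lem}

\Proof The matrices $D^{\ot r}$ and $\bM_r$ commute with $\pi$, which has rank one. Hence
$D^{\ot r}\pi=d\,\pi$ and $\bM_r\pi=t\,\pi$ for some $d\in\mathbb C$ and $t\in\cM(R,F)$,
and $\ch(\pi)=d\,t$. Lemma \ref{shift}(a) gives
$M_{\overline{n+1}}\cdots M_{\overline{n+r}}\,\pi^{\uparrow n}=t\,\pi^{\uparrow n}$, so that
\begin{equation}\label{factor}
\bM_{n+r}\,(X\ot\pi)=(\bM_nX\ot\pi)\,t .
\end{equation}
Multiply by $D^{\ot(n+r)}$ and take the trace. \hfill$\blacktriangleright$

\medskip
Now put $j:=k-i$. The idempotents $A^{(k)}$ and $\eta^{-1}K$ have rank one, so
\[
\e_j\,\e_k=\ch\bigl(A^{(j)}\ot A^{(k)}\bigr)
=\ch\bigl(A^{(i)}\ot(\eta^{-1}K)^{\ot j}\bigr)=\e_i\,g^j .
\]
Here the outer equalities follow from lemma \ref{split}, and the middle one from lemma
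\ref{conj} and proposition \ref{hodge}. Reordering the factors by (D), we obtain
(\ref{recip}). \hfill$\blacksquare$

\begin{rem}{\rm
The argument gives a matrix identity before the trace is taken. Choose nonzero vectors
$\varepsilon\in\Lambda^k$ and $u\in L$. Define an isomorphism $*:\Lambda^j\to\Lambda^i$ by
$H(w\ot\varepsilon)=(*w)\ot u^{\ot j}$, and elements $\Delta,\gamma\in\cM(R,F)$ by
$\bM_kA^{(k)}=\Delta A^{(k)}$ and $\bM_2K=\gamma K$. Applying $H\bM_{k+j}=\bM_{k+j}H$ to
$w\ot\varepsilon$ and using (\ref{factor}), we find
\[
*\,\bigl(\bM_j|_{\Lambda^j}\bigr)\,\Delta=\bigl(\bM_i|_{\Lambda^i}\bigr)\,*\,\gamma^j .
\]
This is a quantum form of Jacobi's identity for the complementary minors of an orthogonal
matrix. The map $*$ does not depend on $F$, and neither (C) nor (D) is needed here.
\hfill$\blacktriangleright$}
\end{rem}

\subsection{Resolution of reciprocal relations}

For completeness we deduce the second main result of \cite{OP-rec}, in the same way as it
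is done there.

\begin{cor}\label{resol}
Extend $\cM(R,F)$ by the inverse of $g$.

{\rm(a)} Let $k=2\ell$. Then $(g^{-\ell}\e_{2\ell})^2=1$, and in the quotient by the
relation $g^{-\ell}\e_{2\ell}=\pm1$ one has $\e_{\ell+s}=\pm g^s\e_{\ell-s}$ for
$0\le s\le\ell$.

{\rm(b)} Let $k=2\ell-1$. Then $g^{1/2}:=g^{1-\ell}\e_{2\ell-1}$ is a square root of $g$,
and $\e_{\ell+s}=g^sg^{1/2}\e_{\ell-1-s}$ for $0\le s\le\ell-1$.
\end{cor}

\Proof By (D), $g^{-1}$ commutes with all the $\e_m$. For $i=0$ the relation (\ref{recip})
reads $\e_k^2=g^k$, which gives the statements about squares. For $i=\ell+s$ it reads
$\e_{\ell+s}=g^s\,(g^{\ell-k}\e_k)\,\e_{k-\ell-s}$, which gives the rest.
\hfill$\blacksquare$

\end{document}
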